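\documentclass[11pt,oneside]{article}

\usepackage[round,colon,authoryear]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Optional Stopping without Uniform Integrability.\\ A Complete Answer to Cherny's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a right-continuous process $X$ is integrable and has the same expectation at all finite stopping times. Cherny asked whether $X$ must be a uniformly integrable martingale. Ruf showed that this is false in general, but true if the limit inferior of $|X|$ is integrable or if stopping times can be randomized. We obtain the optimal forms of both results. First, we determine all joint laws of the limit inferior and the limit superior that a counterexample can have. In particular, it suffices that the positive or the negative part of the limit of $X$ be integrable on the event where this limit exists in $[-\infty,\infty]$. Second, a right-continuous filtration supports a counterexample if and only if its terminal $\sigma$--algebra has an atom that is not observable at any finite time. Both results rest on a description of all counterexamples, on an arbitrary filtered probability space, by compact sets of such atoms. We conclude with an approximate version that has the best constant and needs no path regularity.
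\end{abstract}

\section{Introduction}

Throughout, $(\Omega,\F,\mathbb F,\P)$ denotes a filtered probability space with $\mathbb F=(\F_t)_{t\in[0,\infty)}$. We write $\B=\bigcup_t\F_t$ and $\F_\infty=\sigma(\B)$. The filtration need not be complete or right-continuous. Except in Section~\ref{S:approx}, processes are real-valued, progressively measurable, and almost surely right-continuous. Relations between events or random variables are meant up to null sets; in particular, a finite stopping time is one that is almost surely finite. A process $X$ is \emph{uniformly integrable on} an event $B$ if the family $(X_t\1_B)_{t\in[0,\infty)}$ is uniformly integrable. We set
\[
\underline X=\liminf_{t\uparrow\infty}X_t,\qquad \overline X=\limsup_{t\uparrow\infty}X_t,\qquad
X_\infty=\begin{cases}\underline X&\text{if }\underline X=\overline X,\\ 0&\text{otherwise.}\end{cases}
\]
These random variables take values in $[-\infty,\infty]$. We compute them along the rationals, so that they are $\F_\infty$--measurable.

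We are interested in three properties of a process $X$:
\begin{enumerate}[label={\rm(\Roman*)},ref={\rm(\Roman*)}]
\item\label{I} $X$ is a martingale and is uniformly integrable.
\item\label{II} For every finite stopping time $\tau$, the random variable $X_\tau$ is integrable with expectation $\E[X_0]$.
\item\label{III} $X$ is a martingale, and for every finite stopping time $\tau$ there is a $t\in[0,\infty)$ such that $X$ is uniformly integrable on $\{\tau>t\}$.
\end{enumerate}
By optional sampling, \ref{I} implies \ref{II}. If \ref{II} holds, $\sigma\ge s$ is a finite stopping time, and $C\in\F_s$, then we may compare the stopping times $s$ and $\sigma\1_C+s\1_{\Omega\setminus C}$. This gives
\begin{equation}\label{eq:os}
\E[X_\sigma|\F_s]=X_s,
\end{equation}
so $X$ is a martingale.

\citet{Cherny} proves \ref{II} $\Rightarrow$ \ref{I} for nonnegative $X$ and asks whether nonnegativity can be dropped. Let us call $X$ a \emph{counterexample} if it satisfies \ref{II} but not \ref{I}. \citet{Ruf} constructs a counterexample and gives two conditions that rule one out. His Theorem~1 assumes $\liminf_{t\uparrow\infty}|X_t|\in L^1$, a condition that reappears in the weak tail criterion of \citet{HR}. His Theorem~2 assumes that $\F_\eta$ supports a uniformly distributed random variable for some finite stopping time $\eta$.

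Our main result replaces the first condition by the best possible condition on the law of $(\underline X,\overline X)$. Let $\Delta=\{(x,x):x\in\R\}$.

\begin{theorem}\label{T:1}
Every counterexample $X$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{a} $\E[X_\infty^+]=\E[X_\infty^-]=\infty$.
\item\label{b} $\E[|X_\infty|\1_{\{|X_\infty|<\infty\}}]=\infty$.
\item\label{c} The law of $(\underline X,\overline X)$ has an atom, and its restriction to the complement of $\Delta$ is concentrated on a countable set.
\end{enumerate}
Conversely, every law on $\{(x,y):-\infty\le x\le y\le\infty\}$ under which \ref{a}--\ref{c} hold is the law of $(\underline X,\overline X)$ for a counterexample on some filtered probability space.
\end{theorem}

Thus \ref{II} implies \ref{I} as soon as one of the random variables
\[
X_\infty^+,\qquad X_\infty^-,\qquad X_\infty\1_{\{|X_\infty|<\infty\}}
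\]
is integrable. Nothing is required on the event where $X$ oscillates. Since $|X_\infty|\le\liminf_{t\uparrow\infty}|X_t|$, each of these three criteria contains Theorem~1 of \citet{Ruf}, and the second also contains Cherny's result. No integrability is needed if the law of $\underline X$ or of $\overline X$ has no atoms.

In Section~\ref{S:compact} we describe all processes that satisfy \ref{II} and deduce the first half of Theorem~\ref{T:1}. In particular, \ref{II} is always equivalent to \ref{III}, which is the corrected form of the implication that Cherny asked about. Section~\ref{S:counter} proves the second half of Theorem~\ref{T:1}. Section~\ref{S:filt} replaces the randomization assumption by a necessary and sufficient condition, and Section~\ref{S:approx} treats processes that satisfy \ref{II} only approximately.

The question has an older history in discrete time. \citet{DF} study when a martingale that is unbounded in $L^1$ has a nonintegrable stopped value. They also give necessary and sufficient conditions on the law of a martingale for stopping to preserve its expectation. See also \citet{Chow} and \citet{SC}. The relevance of atoms goes back to this line of work. We have not compared our conditions with theirs in detail, and we claim no priority for the discrete-time cases of Theorems~\ref{T:2} and~\ref{T:3}. To our knowledge, Theorems~\ref{T:1} and~\ref{T:4} are new in discrete time as well. \citet{Lane} solves a related problem: he characterizes the purely atomic filtrations in which all $L^1$--bounded martingales are uniformly integrable. Stopping times that are finite everywhere behave quite differently; see \citet{RS}.

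\section{A compactness argument}\label{S:compact}

An \emph{atom} of a $\sigma$--algebra $\G\subset\F$ is an event $A\in\G$ with $\P(A)>0$ such that $\P(A\cap B)\in\{0,\P(A)\}$ for all $B\in\G$. If no $\sigma$--algebra is named, we mean $\F_\infty$. We identify atoms that agree almost surely, so there are at most countably many. An atom is \emph{hidden} if it does not agree almost surely with an event in $\B$.

For an atom $A$, let $A_t=\{\P(A|\F_t)>0\}$. This is the smallest event in $\F_t$ that contains $A$, and so it decreases in $t$. Every event in $\F_t$ or its complement contains $A$. Hence $A_t$ is an atom of $\F_t$, and
\begin{equation}\label{eq:Z}
\P(A|\F_t)=\frac{\P(A)}{\P(A_t)}\1_{A_t}.
\end{equation}
By L\'evy's convergence theorem and \eqref{eq:Z}, we have $\bigcap_{n}A_n=A$. Thus $A$ is hidden if and only if $\P(A_t)>\P(A)$ for all $t$.

For two atoms $A$ and $A'$, the events $A_t$ and $A'_t$ are equal or disjoint. If $A\ne A'$, they are disjoint for all large $t$. Therefore
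\[
d(A,A')=2^{-\inf\{n\in\N_0:\,A_n\ne A'_n\}}
\]
defines a metric on the set of atoms. The sets $\{A':A'\subset A_n\}$, $n\in\N_0$, are open and closed and form a neighborhood base at $A$. For a set $K$ of atoms we write $K_t=\bigcup_{A\in K}A_t\in\F_t$. We can now state a fourth property:
\begin{enumerate}[label={\rm(\Roman*)},ref={\rm(\Roman*)},start=4]
\item\label{IV} $X$ is a martingale, and there is a compact, possibly empty, set $K$ of hidden atoms such that $X$ is uniformly integrable on $\Omega\setminus K_t$ for every $t\in[0,\infty)$.
\end{enumerate}
We call an atom $A$ \emph{singular} for $X$ if $X$ is not uniformly integrable on any of the events $A_t$. The set of singular atoms is denoted by $S$.

\begin{theorem}\label{T:2}
Each of \ref{II}, \ref{III}, and \ref{IV} implies the other two. If they hold, then $S$ is the smallest possible choice of $K$ in \ref{IV}, and $X$ converges to a finite limit outside $\bigcup_{A\in S}A$.
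\end{theorem}

\begin{proof}
\ref{II} $\Rightarrow$ \ref{IV}. If an atom $A$ is not hidden, then $A=A_t$ for some $t$. The martingale $X$ then equals one and the same constant on $A_t$ at all times after $t$. Hence singular atoms are hidden.

Let $(n_A)_{A\in S}$ be nonnegative integers. Lemma~\ref{L:3} below provides a finite set $J\subset S$ such that $X$ is uniformly integrable on $B=\Omega\setminus\bigcup_{A\in J}A_{n_A}\in\B$. An atom $A'\subset B$ satisfies $A'_t\subset B$ for large $t$ and so is not singular. Every singular atom is therefore contained in one of the events $A_{n_A}$ with $A\in J$. Since the integers $n_A$ were arbitrary, $S$ is compact. If we choose all $n_A\ge t$, then $\Omega\setminus S_t\subset B$. Hence \ref{IV} holds with $K=S$.

\ref{IV} $\Rightarrow$ \ref{III}. A finite stopping time $\tau$ is constant on each $A\in K$. Choose $n_A\in\N_0$ with $A\subset\{\tau\le n_A\}$; then $A_{n_A}\subset\{\tau\le n_A\}$. By compactness, finitely many of the events $A_{n_A}$ cover all members of $K$. So there is a $t$ such that $\{\tau\le t\}$ contains every $A\in K$, and hence contains $K_t$. It follows that $X$ is uniformly integrable on $\{\tau>t\}$.

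\ref{III} $\Rightarrow$ \ref{II}. Given $\tau$, choose $t$ as in \ref{III}. Then $N_s=(X_s-X_{s\wedge t})\1_{\{\tau>t\}}$ defines a uniformly integrable martingale with $N_0=0$, and $X_\tau=X_{\tau\wedge t}+N_\tau$. Optional sampling applies to both summands.

Next, let $K$ be as in \ref{IV} and let $A\notin K$ be an atom. Since $K$ is closed, $A_n$ and $K_n$ are disjoint for large $n$. Thus $A$ is not singular, which proves $S\subset K$.

Finally, $(X_t\1_{\Omega\setminus S_n})_{t\ge n}$ is a uniformly integrable martingale for each $n\in\N_0$. Hence $X$ has a finite limit outside $\bigcap_nS_n$. Discard a null set so that the countably many relations between the events $A$ and $A_n$, for $A\in S$ and $n\in\N_0$, hold exactly. If $\omega\in\bigcap_nS_n$, then the sets $\{A\in S:\omega\in A_n\}$ are nonempty, closed, and decreasing in $n$. By compactness they have a common element $A$, and $\omega\in\bigcap_nA_n=A$.
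\end{proof}

The first of the following lemmata is a consequence of Theorem~1 in \citet{Ruf}. We include a short proof, which follows his idea.

\begin{lemma}\label{L:1}
Suppose that \ref{II} holds and that $B\in\B$ satisfies $\sup_t\E[|X_t|\1_B]<\infty$. Then $X$ is uniformly integrable on $B$.
\end{lemma}
\begin{proof}
Choose $m\in\N$ with $B\in\F_m$. The discrete-time martingale $(X_n\1_B)_{n\ge m}$ converges to an $\F_\infty$--measurable $Y\in L^1$, and so does $M_n=\E[Y|\F_n]$. For an integer $k\ge m$ and $\varepsilon>0$, the first integer $n\ge k$ with $|X_n\1_B-M_n|\le\varepsilon$ is therefore a finite stopping time $\sigma$. By \eqref{eq:os},
\[
|X_k\1_B-M_k|=\big|\E[X_\sigma\1_B-M_\sigma|\F_k]\big|\le\varepsilon.
\]
Hence $X_t\1_B=\E[Y|\F_t]$ for all integers $t\ge m$, and then for all real $t\ge m$. The family $(X_t)_{t\le m}$ is uniformly integrable as well.
\end{proof}

The next proof borrows its splitting step from the classical proof that a real-valued signed measure is bounded.

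\begin{lemma}\label{L:2}
Suppose that \ref{II} holds and that $B_0\supset B_1\supset\cdots$ are events in $\B$ with $\P(B_n)\to0$. Then $X$ is uniformly integrable on $B_n$ for some $n$.
\end{lemma}
\begin{proof}
Since $X$ is a martingale, setting $\mu(C)=\E[X_t\1_C]$ for $C\in\F_t$ defines a finitely additive function $\mu:\B\to\R$. Call $D\in\B$ \emph{heavy} if $X$ is not uniformly integrable on any of the events $D\cap B_n$. If $D$ is heavy, so is each $D\cap B_n$. If a heavy event is split into two events in $\B$, then at least one of them is heavy.

Assume that the lemma fails, so that $D_0=\Omega$ is heavy. Suppose that a heavy event $D_k$ has been constructed. By Lemma~\ref{L:1}, there is a $t$ with $D_k\in\F_t$ and
\[
\E[|X_t|\1_{D_k}]\ge2\big(|\mu(D_k)|+1\big).
\]
Split $D_k$ into $D_k\cap\{X_t>0\}$ and $D_k\cap\{X_t\le0\}$. The value of $\mu$ on one of these parts has modulus at least $|\mu(D_k)|+1$. By additivity, its values on both parts have modulus at least $1$. Name the parts $C_k$ and $C_k'$ in such a way that $C_k'$ is heavy, and let $D_{k+1}=C_k'\cap B_k$. Then $D_{k+1}$ is heavy, $C_k\subset D_k\setminus D_{k+1}$, and $|\mu(C_k)|\ge1$.

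Choose integers $t_0<t_1<\cdots$ with $C_k,D_k,D_{k+1}\in\F_{t_k}$. Let $\sigma=t_k$ on $D_k\setminus D_{k+1}$, and $\sigma=\infty$ on the null set $\bigcap_kD_k$. Then $\sigma$ is a finite stopping time, and
\[
\E[|X_\sigma|]\ge\sum_k\E[|X_{t_k}|\1_{C_k}]\ge\sum_k|\mu(C_k)|=\infty.
\]
This contradicts \ref{II}.
\end{proof}

\begin{lemma}\label{L:3}
Suppose that \ref{II} holds and let $(n_A)_{A\in S}$ be nonnegative integers. Then $X$ is uniformly integrable on $\Omega\setminus\bigcup_{A\in J}A_{n_A}$ for some finite, possibly empty, set $J\subset S$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ consist of the events in $\B$ on which $X$ is uniformly integrable. This is an ideal of the algebra $\B$. If the assertion fails, then $\mathcal I$ and the events $A_{n_A}$, $A\in S$, generate a proper ideal. Hence $\B$ has an ultrafilter $\mathcal U$ that contains no member of $\mathcal I$ and none of the events $A_{n_A}$.

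Let $p=\inf_{B\in\mathcal U}\P(B)$ and choose a decreasing sequence $(B_n)$ in $\mathcal U$ with $\P(B_n)\to p$. Lemma~\ref{L:2} shows that $p>0$. Set $A=\bigcap_nB_n$. For $B\in\mathcal U$ we have
\[
\P(A\cap B)=\lim_n\P(B_n\cap B)\ge p=\P(A).
\]
For $B\in\B\setminus\mathcal U$, passing to the complement gives $\P(A\cap B)=0$. The events $B$ with $\P(A\cap B)\in\{0,p\}$ form a $\sigma$--algebra. So $A$ is an atom, and $\mathcal U$ consists exactly of the events in $\B$ that contain $A$ almost surely. In particular, each $A_t$ lies in $\mathcal U$ and hence not in $\mathcal I$. But then $A\in S$ and $A_{n_A}\in\mathcal U$, a contradiction.
\end{proof}

To obtain the first half of Theorem~\ref{T:1}, we look at an isolated point of $S$. Near such a point, $X$ satisfies an identity, \eqref{eq:jump} below, that is familiar from the theory of single jump martingales; see \citet{HH} and \citet{Gushchin}.

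\begin{proof}[Proof of Theorem~\ref{T:1}, first half]
Let $X$ be a counterexample. By Theorem~\ref{T:2}, the set $S$ is compact, and it is nonempty because \ref{I} fails. The pair $(\underline X,\overline X)$ is constant on each of the countably many singular atoms and lies in $\Delta$ outside their union. This proves \ref{c}.

By Baire's theorem, the countable compact space $S$ has an isolated point $A$. Choose $n$ such that $A_n$ contains no other singular atom, and let $s\ge n$. The event $A_n\setminus A_s\in\F_s$ is disjoint from $S_s$, so $X$ is uniformly integrable on it. Hence $X_\infty$ is integrable on this event, and
\[
X_s\1_{A_n\setminus A_s}=\E[X_\infty\1_{A_n\setminus A_s}|\F_s].
\]
In particular, $X_\infty$ is finite on $A_n\setminus A$. Let $x(s)$ be the value of $X_s$ on $A_s$. The martingale property gives
\begin{equation}\label{eq:jump}
x(s)\P(A_s)=x(n)\P(A_n)-\E[X_\infty\1_{A_n\setminus A_s}].
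\end{equation}
The last two displays imply
\[
\sup_{s\ge n}\E[|X_s|\1_{A_n}]\le|x(n)|\P(A_n)+2\,\E[|X_\infty|\1_{A_n\setminus A}].
\]
The left-hand side is infinite by Lemma~\ref{L:1}, because $A$ is singular. This proves \ref{b}.

It also shows that at least one of $X_\infty^+$ and $X_\infty^-$ fails to be integrable on $A_n\setminus A$. If both fail, \ref{a} holds. If only $X_\infty^+$ fails, then \eqref{eq:jump} gives $x(s)\to-\infty$. In that case $X_\infty=-\infty$ on $A$, and \ref{a} holds again. The remaining case is symmetric.
\end{proof}

\section{A family of counterexamples}\label{S:counter}

We turn to the second half of Theorem~\ref{T:1}. Take a probability space that supports a pair $\zeta=(\underline\xi,\overline\xi)$ with the given law and an independent random variable $U$, uniformly distributed on $(0,1)$. Let $\xi=\underline\xi$ on $\{\underline\xi=\overline\xi\}$ and $\xi=0$ elsewhere, and put
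\[
m^\pm=\E[\xi^\pm\1_{\{\zeta\in\Delta\}}].
\]
By \ref{b}, we have $m^++m^-=\infty$. We select a point $a$ with $\P(\zeta=a)>0$ as follows. If $m^+=m^-=\infty$, we take any such point; one exists by \ref{c}. If $m^-<\infty$, we take $a=(-\infty,-\infty)$, and if $m^+<\infty$, we take $a=(\infty,\infty)$. In these two cases $\P(\zeta=a)>0$ follows from \ref{a}. Set $H=\{\zeta\in\Delta\setminus\{a\}\}$.

The construction takes place in discrete time. Call an event $D$ of positive probability \emph{good} if, for every $c\in\R$, the probability space $(D,\P(\cdot|D))$ carries a filtration $(\G_n)_{n\in\N_0}$ and a martingale $(N_n)_{n\in\N_0}$ with the following properties:
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{g1} $\E[N_0\1_D]=c$;
\item\label{g2} $(\liminf_nN_n,\limsup_nN_n)=\zeta$ on $D$;
\item\label{g3} for every finite $(\G_n)$--stopping time $\tau$ there is a $k$ such that $N$ is uniformly integrable on $\{\tau>k\}$.
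\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:1}, second half]
Partition $(0,1)$ into intervals $I_{ij}$, $i,j\in\N$, of positive length. Using $U$, split $\{\zeta=a\}$ into countably many events of positive probability. Label some of them $B_{ij}$, $i,j\in\N$, leaving infinitely many unlabeled. List the unlabeled ones, together with all non-null events $\{\zeta=b\}$ with $b\notin\Delta\cup\{a\}$, as $B_0,B_1,\dots$. Then $\zeta$ is constant on each $B_i$. By \ref{c}, the events $B_i$ and
\[
D_{ij}=B_{ij}\cup\big(H\cap\{U\in I_{ij}\}\big)
\]
form a partition of $\Omega$. Each $D_{ij}$ is good by Lemma~\ref{L:4} below. By Lemma~\ref{L:5}, the event $D_i=B_i\cup\bigcup_jD_{ij}$ is good for each $i\in\N$. By the same lemma, $\Omega=B_0\cup\bigcup_iD_i$ is good.

Let $(\G_n)$ and $N$ correspond to $D=\Omega$ and $c=0$. Put $\F_t=\G_{\lfloor t\rfloor}$ and $X_t=N_{\lfloor t\rfloor}$, so that $(\underline X,\overline X)=\zeta$. If $\tau$ is an $\mathbb F$--stopping time, then $\lfloor\tau\rfloor$ is a $(\G_n)$--stopping time, since $\{\lfloor\tau\rfloor\le n\}=\{\tau<n+1\}\in\G_n$. Hence \ref{g3} gives \ref{III}, and Theorem~\ref{T:2} gives \ref{II}. Property \ref{I} fails because of \ref{b}.
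\end{proof}

\begin{lemma}\label{L:4}
Let $B\subset\{\zeta=a\}$ have positive probability, let $I\subset(0,1)$ be an interval of positive length, and let $G=H\cap\{U\in I\}$. Then $D=B\cup G$ is good.
\end{lemma}
\begin{proof}
Fix $c\in\R$. By independence, $\E[\xi^\pm\1_G]$ is infinite exactly when $m^\pm$ is. We first construct events $\emptyset=G_0\subset G_1\subset\cdots$ with union $G$, on each of which $\xi$ is bounded, such that the numbers
\[
x_n=\frac{c-\E[\xi\1_{G_n}]}{\P(D\setminus G_n)}
\]
satisfy $(\liminf_nx_n,\limsup_nx_n)=a$. Note that the denominators will converge to $\P(B)>0$.

If one of $m^+$ and $m^-$ is finite, then $G_n=G\cap\{|\xi|\le n\}$, $n\in\N$, will do, by the choice of $a$. Suppose that both are infinite. Take real numbers $y_n$ with $(\liminf_ny_n,\limsup_ny_n)=a$ and put $c_n=c-y_n\P(B)$. It suffices to achieve $\E[\xi\1_{G_n}]=c_n$ for each $n\in\N$. Given $G_{n-1}$, let
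\[
G'=G_{n-1}\cup\big(G\cap\{|\xi|\le n\}\big).
\]
Neither $\xi^+$ nor $\xi^-$ is integrable on $G\setminus G'$. If $\E[\xi\1_{G'}]\le c_n$, choose $r<\infty$ so large that $G''=(G\setminus G')\cap\{0<\xi\le r\}$ satisfies $\E[\xi\1_{G'\cup G''}]\ge c_n$. By the intermediate value theorem, $G_n=G'\cup(G''\cap\{U\le u\})$ has the required property for some $u\in[0,1]$. If $\E[\xi\1_{G'}]>c_n$, use negative values of $\xi$ in the same way.

Now let $\G_n$ be the $\sigma$--algebra on $D$ generated by all measurable subsets of $G_n$. Let $N_n=\xi$ on $G_n$ and $N_n=x_n$ on $D\setminus G_n$. Then $N_{n+1}=N_n$ on $G_n$, the event $D\setminus G_n$ is an atom of $\G_n$, and $\E[N_n\1_D]=c$ for all $n$. So $N$ is a martingale, and it satisfies \ref{g1} and \ref{g2}.

Given a finite stopping time $\tau$, choose $k$ with $\P(B\cap\{\tau\le k\})>0$. Since $D\setminus G_k$ is an atom of $\G_k$ that contains $B$, we get $\{\tau>k\}\subset G_k$. On $G_k$, we have $N_n=\xi$ for all $n\ge k$. This proves \ref{g3}.
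\end{proof}

\begin{lemma}\label{L:5}
Let $B,D_1,D_2,\dots$ be disjoint events. Suppose that $\P(B)>0$, that $\zeta$ is constant on $B$, and that each $D_j$ is good. Then $D=B\cup\bigcup_jD_j$ is good.
\end{lemma}
\begin{proof}
Fix $c\in\R$ and put $R_n=B\cup\bigcup_{j>n}D_j$. Choose real numbers $x_n$ with $x_0=c/\P(D)$ such that $(\liminf_nx_n,\limsup_nx_n)$ is the value of $\zeta$ on $B$. For each $j\in\N$, let $(\G^j_n)$ and $N^j$ correspond to the good event $D_j$ and the constant
\[
c_j=x_{j-1}\P(R_{j-1})-x_j\P(R_j).
\]
Let $\G_n$ be the $\sigma$--algebra on $D$ generated by the events in $\G^j_{n-j}$, $1\le j\le n$. Put $N_n=x_n$ on $R_n$, and $N_n=N^j_{n-j}$ on $D_j$ for $j\le n$. The martingale identity between times $n$ and $n+1$ holds on each $D_j$ with $j\le n$. It holds on the atom $R_n=D_{n+1}\cup R_{n+1}$ of $\G_n$ by the choice of $c_{n+1}$. Properties \ref{g1} and \ref{g2} hold by construction.

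Given a finite stopping time $\tau$, choose $k$ with $\P(B\cap\{\tau\le k\})>0$. Then $\tau\le k$ on $R_k$. For each $j\le k$, the restriction of $(\tau-j)^+$ to $D_j$ is a finite $(\G_n^j)$--stopping time. Hence $N$ is uniformly integrable on $D_j\cap\{\tau>k_j\}$ for some $k_j$. It is then uniformly integrable on $\{\tau>\max(k,k_1,\dots,k_k)\}$.
\end{proof}

\section{A condition on the filtration}\label{S:filt}

We now fix the filtered probability space again and ask whether it supports a counterexample.

\begin{theorem}\label{T:3}
If there are no hidden atoms, then \ref{II} implies \ref{I}. If $\mathbb F$ is right-continuous, then every compact set of hidden atoms is the set of singular atoms of some process that satisfies \ref{II}. In particular, a right-continuous filtration supports a counterexample if and only if it has a hidden atom.
\end{theorem}
\begin{proof}
Without hidden atoms, \ref{IV} reduces to \ref{I}, and Theorem~\ref{T:2} gives the first assertion.

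For the second, let $K=\{A^1,A^2,\dots\}$ be a finite or infinite compact set of hidden atoms. Let $N^i$ be the martingale that Lemma~\ref{L:6} below provides for $A=A^i$ and $m=i$. The sum $X=\sum_iN^i$ has only finitely many nonzero terms on each bounded time interval, so it is a right-continuous martingale. On $\Omega\setminus K_t$, the terms with $i\ge t$ vanish and the others are uniformly integrable. Hence \ref{IV} holds. By Theorem~\ref{T:2}, so does \ref{II}, and $S$ is a compact subset of $K$.

Let $A^i$ be isolated in $K$, and let $n$ be so large that $A^i_n$ contains no other member of $K$. For $j\ne i$, the martingale $N^j$ is uniformly integrable on $A^i_n$, and it vanishes there if $j\ge n$. Since $N^i$ is not uniformly integrable on $A^i_n$, neither is $X$. So $S$ contains all isolated points of $K$. These are dense in $K$ by Baire's theorem, and thus $S=K$.

The last assertion follows by taking $K$ to be a singleton.
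\end{proof}

\begin{lemma}\label{L:6}
Let $\mathbb F$ be right-continuous, let $A$ be a hidden atom, and let $m\in\N$. Then there is a right-continuous martingale $N$ that vanishes up to time $m$, vanishes outside $A_m$, and is, for each $t$, uniformly integrable on $\Omega\setminus A_t$ but not on $A_t$.
\end{lemma}
\begin{proof}
In a right-continuous filtration, complete or not, every process of conditional expectations has an adapted right-continuous modification; see Lemma~1.1 in \citet{F}. Let $Z$ be such a modification of \eqref{eq:Z}. Since $A$ is hidden, there are integers $m=t_0<t_1<\cdots$ with $\P(A_{t_{k+1}})<\P(A_{t_k})$. Then $Z_{t_{k+1}}\ne Z_{t_k}$ on $A$, so we can choose $c_k\ge0$ with $c_k\E[|Z_{t_{k+1}}-Z_{t_k}|]=k$. Put
\[
N_t=\sum_{k\ge0}c_k\big(Z_{t\wedge t_{k+1}}-Z_{t\wedge t_k}\big).
\]
The $k$--th term is a bounded martingale that vanishes up to time $t_k$ and outside $A_{t_k}$. Hence $N$ is a martingale that vanishes as required and is uniformly integrable on each $\Omega\setminus A_t$. As $\E[|N_{t_{k+1}}-N_{t_k}|]=k$, it is unbounded in $L^1$. It therefore cannot be uniformly integrable on $A_t$ as well.
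\end{proof}

The randomization assumption of \citet{Ruf} implies that $\F_\infty$ has no atoms at all, so Theorem~\ref{T:3} contains his Theorem~2. The next example shows that it covers more filtrations.

\begin{ex}\label{Ex:coin}
Let $\F_t$ be generated by the first $\lfloor t\rfloor$ tosses of a fair coin. For a finite stopping time $\eta$, the trace of $\F_\eta$ on each event $\{\eta\le n\}$ is finite. So $\F_\eta$ supports no uniformly distributed random variable. However, $\F_\infty$ has no atoms, and hence \ref{II} implies \ref{I}. \qed
\end{ex}

Right-continuity of $\mathbb F$ cannot be dropped from the last assertion of Theorem~\ref{T:3}. Indeed, if $\F_t=\F_{\lceil t\rceil}$ for all $t$, then every right-continuous martingale is constant in time. For an arbitrary filtration, the exact condition is the following: there is no counterexample if and only if each atom $A$ admits a time $t$ after which all martingales are constant on $A_t$.

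To see this, note that such an atom is never singular, so the condition is sufficient by Theorem~\ref{T:2}. If it fails for $A$, then $A$ is hidden, and we can recursively find integers $t_0<t_1<\cdots$ and martingales $Z^k$ with $\E[|Z^k_{t_{k+1}}-Z^k_{t_k}|\1_{A_{t_k}}]=k$. As in Lemma~\ref{L:6}, the martingale $\sum_k\1_{A_{t_k}}(Z^k_{\cdot\wedge t_{k+1}}-Z^k_{\cdot\wedge t_k})$ satisfies \ref{IV} with $K=\{A\}$ and is unbounded in $L^1$.

\section{An approximate version}\label{S:approx}

In this section $X$ is progressively measurable, and nothing is assumed about its paths. Let $\T$ denote the set of finite stopping times.

\begin{theorem}\label{T:4}
Suppose that there are no hidden atoms, that $X_\tau\in L^1$ for all $\tau\in\T$, and that
\[
\delta=\sup_{\tau\in\T}\E[X_\tau]-\inf_{\tau\in\T}\E[X_\tau]<\infty.
\]
Then there is a $Y\in L^1$ such that
\[
\sup_{\tau\in\T}\E\big[|X_\tau-\E[Y|\F_\tau]|\big]\le\delta.
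\]
The bound cannot be replaced by $\kappa\delta$ for any constant $\kappa<1$.
\end{theorem}
\begin{proof}
We order $\T$ pointwise, which makes it a directed set, and consider the Snell envelopes
\[
V(\tau)=\operatorname*{ess\,inf}_{\sigma\in\T,\,\sigma\ge\tau}\E[X_\sigma|\F_\tau],\qquad
W(\tau)=\operatorname*{ess\,sup}_{\sigma\in\T,\,\sigma\ge\tau}\E[X_\sigma|\F_\tau].
\]
Two stopping times $\sigma,\sigma'\ge\tau$ can be pasted along any event in $\F_\tau$. So the conditional expectations above form a lattice, and $V(\tau)$ and $W(\tau)$ are monotone limits of sequences of them. By monotone convergence, both are integrable, $\E[W(\tau)-V(\tau)]\le\delta$, and
\begin{equation}\label{eq:snell}
V(\tau)\le\E[V(\sigma)|\F_\tau]\le\E[W(\sigma)|\F_\tau]\le W(\tau)\qquad\text{for }\sigma\ge\tau.
\end{equation}
For fixed $\tau$, the net $(\E[W(\sigma)|\F_\tau])_{\sigma\ge\tau}$ is thus decreasing, and its expectations are bounded below. It is therefore Cauchy in $L^1$. Let $M(\tau)$ be its limit. Then \eqref{eq:snell} gives $V(\tau)\le M(\tau)\le W(\tau)$. Since $X_\tau$ lies between the same bounds,
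\[
\E[|X_\tau-M(\tau)|]\le\delta.
\]

It remains to identify $M(\tau)$. By construction, $M(\tau)=\E[M(\sigma)|\F_\tau]$ for $\sigma\ge\tau$. Conditional expectations given $\F_\tau$ and given $\F_n$ agree on $\{\tau=n\}$. Taking $\sigma=\tau\vee n$, we obtain $M(\tau)=M(n)$ on that event.

Consider the right-continuous process $(M(\lfloor t\rfloor))_t$ in the filtration $(\F_{\lfloor t\rfloor})_t$, which has no hidden atoms either. If $\tau$ is a finite stopping time of this filtration, then $\lfloor\tau\rfloor\in\T$, and the value of the process at $\tau$ is $M(\lfloor\tau\rfloor)$. Hence the process satisfies \ref{II}. Theorem~\ref{T:3} now provides a $Y\in L^1$ with $M(n)=\E[Y|\F_n]$ for all $n\in\N_0$. For any $\tau\in\T$, the stopping time $\lceil\tau\rceil$ is integer-valued, so $M(\lceil\tau\rceil)=\E[Y|\F_{\lceil\tau\rceil}]$. Conditioning on $\F_\tau$ gives $M(\tau)=\E[Y|\F_\tau]$.

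To see that the constant is optimal, take the filtration of Example~\ref{Ex:coin}. Let $C_n$ be the event that the first $n$ tosses are heads, and let $X_t=2^{\lfloor t\rfloor}\1_{C_{\lfloor t\rfloor}}$. By Fatou's lemma, $0\le\E[X_\tau]\le1$ for all $\tau\in\T$. The two bounds are attained at the first tail and at time $0$, so $\delta=1$. For every $Y\in L^1$,
\[
\E\big[|X_n-\E[Y|\F_n]|\big]\ge\E[(X_n-Y)\1_{C_n}]=1-\E[Y\1_{C_n}]\longrightarrow1.\qedhere
\]
\end{proof}

\setlength{\bibsep}{1pt}
\end{document}
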